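\documentclass{scrartcl}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Stop-loss based skewness orders and Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A measure of skewness is usually required to preserve van Zwet's convex
transformation order. Eberl and Klar verified this for a skewness function
built from stop-loss transforms. They did so by locating the crossings of two
distribution functions standardized by mean and mean absolute deviation.

We give a short and self-contained proof of their theorem. The difference of
the standardized stop-loss transforms vanishes at $-\infty$, $0$ and $\infty$.
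Rolle's theorem therefore provides a fixed point of the convex transformation
on either side of the origin, and convexity then determines all signs. The
argument also gives strict inequalities. Finally, we shorten the proof of
asymptotic normality of the empirical skewness function.
\end{abstract}

{\bfseries Keywords:} Convex transformation order, expectile, mean absolute
deviation, skewness, stop-loss transform.

\section{Introduction}

An increasing convex transformation stretches the right part of a distribution
more than the left part. Since \citet{zwet}, this has been the standard way to
say that one distribution is more skewed to the right than another: for
distribution functions (cdf's) $F$ and $G$, one writes $F\le_2G$ if
$G^{-1}\circ F$ is convex on $\{x:0<F(x)<1\}$. Besides invariance under
increasing affine maps and a change of sign under reflection, a skewness
measure $\gamma$ should then have the following property.
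\begin{enumerate}
\item[S3.] If $X\sim F$, $Y\sim G$ and $F\le_2G$, then
$\gamma(X)\le\gamma(Y)$.
\end{enumerate}
Weaker orders, defined by crossings of standardized cdf's, were studied by
\citet{oja} and \citet{macgillivray}.

\citet{ek} introduced an order of this kind which uses the mean and the mean
absolute deviation (MAD), together with a skewness function $\tilde S_X$.
Their main ordering result (Theorem~9; we use the numbering of the arXiv
version) places the new order between $\le_2$ and the pointwise order of the
skewness functions, so that $\tilde S_X(t)$ satisfies S3. Their proof counts
crossings. Oja's characterization of $\le_2$ allows at most two, and equality
of the means forces at least one. The strict form of Jensen's inequality fixes
the sign at the origin, and a single crossing is then excluded by equations
between signed areas, according to the side on which it lies. A second system
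of area equations compares the skewness functions.

Later, \citet{arab} introduced the $s$-order, which compares standardized
stop-loss transforms and is also weaker than $\le_2$. We refer to Section~3 of
\citet{ek2} for an account of that work. There, the $s$-order is inserted into
the above chain, whose first implication is quoted from \citet{ek}, and S3 is
deduced for the expectile skewness.

In this paper, we obtain both crossing points at once from Rolle's theorem,
applied to the difference of the standardized stop-loss transforms. They lie on
opposite sides of the origin by construction, and a convex function with two
known zeros has a known sign pattern. Oja's characterization, Jensen's
inequality and the exclusion of a single crossing are no longer needed. In
particular, the inequality between the cdf's at their means is now a conclusion
of the argument instead of an ingredient. The simplification lies in this
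first implication. The general principle that vanishing integrals force zeros
is classical, see \citet{kn}, and our passage from crossings to stop-loss
transforms is their cut argument, used on each half-line.

Section~\ref{sec-orders} contains the definitions, and
Section~\ref{sec-main} states the ordering theorem and a strict version.
Section~\ref{sec-emp}, which is independent of Section~\ref{sec-main}, treats
the empirical skewness function. The proofs are collected in
Section~\ref{sec-proofs}.

\section{Stop-loss transforms and skewness orders} \label{sec-orders}

Let $X\sim F$ and $Y\sim G$ have finite means $\mu_F$ and $\mu_G$. Except in
Section~\ref{sec-emp}, each cdf is assumed to be continuous, and strictly
increasing on the interval where its values lie in $(0,1)$. Densities are not
required. With $\delta_F=E|X-\mu_F|$, put
\[
\tilde X=(X-\mu_F)/\delta_F,\qquad \tilde F(x)=F(\delta_Fx+\mu_F),
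\]
and define $\tilde Y$ and $\tilde G$ likewise. We write $x_+=\max\{x,0\}$ and
$x_-=(-x)_+$. The stop-loss transform of $X$ is
\[
\pi_X(x)=E(X-x)_+=\int_x^\infty(1-F(z))\,dz .
\]
For $t>0$, the skewness function of \citet{ek} and its scale invariant version
are
\begin{align}
S_X(t)&=\frac{\pi_X(\mu_F+t)-\pi_X(\mu_F-t)}{t}+1, \nonumber\\
\tilde S_X(t)&=S_X(t\delta_F)
=\frac{\pi_{\tilde X}(t)-\pi_{\tilde X}(-t)}{t}+1. \label{def-S}
\end{align}
As usual, zeros are disregarded when sign changes are counted.

\begin{definition} \label{def-orders}
\begin{enumerate}
\item[a)] $F\le_\mu^\delta G$ if $\tilde F=\tilde G$, or if
$\tilde G-\tilde F$ changes sign exactly once on $(-\infty,0)$, from $-$ to
$+$, and exactly once on $(0,\infty)$, from $+$ to $-$ \citep{ek}.
\item[b)] $F\le_2^{**}G$ if, for some $c>0$ and $d\in\mathbb R$, the function
$F(x)-G(cx+d)$ vanishes identically or changes sign exactly twice, with pattern
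$+,-,+$ \citep{oja}.
\end{enumerate}
\end{definition}

\begin{remark}
Definition~\ref{def-orders} spells out two conventions which are implicit in
\citet{ek}. The theorem below would be false without them.
\begin{enumerate}
\item[(i)] The original wording of a) asks for one crossing on each side of $0$
and for $\tilde F(0)\le\tilde G(0)$. By continuity, our condition implies this
one, and the two agree if $\tilde F(0)<\tilde G(0)$. If
$\tilde F(0)=\tilde G(0)$, the direction of the crossings has to be
prescribed. For example, let $F$ be uniform on $[-2,2]$, and let
$G(x)=F(x)+\sin(\pi|x|)/20$ there. Both cdf's are standardized, they agree at
$0$, and they cross only at $\pm1$. Without a direction, each would precede the
other, although $\tilde S_Y(1)-\tilde S_X(1)=1/(5\pi)\ne0$.
\item[(ii)] In b), identical functions must be admitted to make the relation
reflexive, because $F(x)-F(cx+d)$ changes sign at most once.
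\end{enumerate}
\end{remark}

\section{Relation to the convex transformation order} \label{sec-main}

The following is Theorem~9 of \citet{ek}. Its new proof is given in
Section~\ref{sec-proofs}.

\begin{theorem} \label{thm-main}
For $X\sim F$ and $Y\sim G$ as in Section~\ref{sec-orders}:
\begin{enumerate}
\item[a)] $F\le_2G\ \Rightarrow\ F\le_\mu^\delta G\ \Rightarrow\ F\le_2^{**}G$.
\item[b)] $F\le_\mu^\delta G\ \Rightarrow\ \tilde S_X(t)\le\tilde S_Y(t)$ for
all $t>0$.
\end{enumerate}
Consequently, S3 holds for $\tilde S_X(t)$ for every $t>0$.
\end{theorem}

The proof also shows when the inequalities are strict, and it carries over to
expectiles. For $\alpha\in(0,1)$, the expectile $e_X(\alpha)$ of \citet{newey}
is the unique zero of the strictly decreasing function
\begin{equation} \label{def-g}
g_{X,\alpha}(x)=\alpha E(X-x)_+-(1-\alpha)E(X-x)_- .
\end{equation}
Up to a normalizing factor, the expectile skewness of \citet{ek} is
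\[
\tilde s_{2,X}(\alpha)
=\frac{e_X(1-\alpha)+e_X(\alpha)-2\mu_F}{e_X(1-\alpha)-e_X(\alpha)},
\qquad \alpha\in(0,1/2).
\]
Since $0<\tilde F(0)<1$, we can define $-\infty\le l<0<r\le\infty$ by
\begin{equation} \label{def-lr}
(l,r)=\{x:0<\tilde F(x)+\tilde G(x)<2\}.
\end{equation}

\begin{corollary} \label{cor-strict}
Let $F\le_2G$ and $\tilde F\ne\tilde G$. Then:
\begin{enumerate}
\item[a)] $\tilde S_X(t)<\tilde S_Y(t)$ if and only if $0<t<\max\{-l,r\}$.
\item[b)] $\tilde s_{2,X}(\alpha)<\tilde s_{2,Y}(\alpha)$ for all
$\alpha\in(0,1/2)$.
\end{enumerate}
\end{corollary}

The weak inequality in b) was conjectured by \citet{ek} and proved by
\citet{ek2}. We follow their route through the order of the standardized
expectiles, whose connection with stop-loss transforms is due to \citet{bkm}.

\section{The empirical skewness function} \label{sec-emp}

For a sample $X_1,\ldots,X_n$ with mean $\bar X$, the empirical version of
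$S_X(t)$ is
\[
S_n(t)=1+\frac1{nt}\sum_{i=1}^n
\left\{(X_i-\bar X-t)_+-(X_i-\bar X+t)_+\right\}.
\]
Its limit law was found for continuous $F$ in Theorem~13 of \citet{ek}, by
splitting the estimation error into several sums which are treated separately.
One pointwise inequality can replace this decomposition. It is an elementary
form of the familiar linearization of a Lipschitz function at an estimated
parameter; compare the treatment of the MAD in \citet[Chapter~19]{vaart}.

\begin{theorem} \label{thm-clt}
Let $t>0$, and let $X,X_1,X_2,\ldots$ be iid with mean $\mu$, finite variance,
and a cdf $F$ which is continuous at $\mu\pm t$. Put $p=F(\mu+t)-F(\mu-t)$.
Then $\sqrt n\,(S_n(t)-S_X(t))$ converges in distribution to $N(0,\sigma_t^2)$,
where
\[
\sigma_t^2=t^{-2}\,\mathrm{Var}\big((X-\mu-t)_+-(X-\mu+t)_++p\,(X-\mu)\big).
\]
\end{theorem}

\section{Proofs} \label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
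Put $K=\pi_{\tilde Y}-\pi_{\tilde X}$. Then
\begin{equation} \label{K}
K'=\tilde G-\tilde F,\qquad K(-\infty)=K(0)=K(\infty)=0,
\end{equation}
because $K(-\infty)=E\tilde Y-E\tilde X$ and $E\tilde X_+=E\tilde Y_+=1/2$.
Since $K'$ vanishes outside the interval (\ref{def-lr}), also $K(l)=K(r)=0$.

\smallskip\noindent
a) We may assume $\tilde F\ne\tilde G$. Let $F\le_2G$. On the open interval
$D=\{x:0<\tilde F(x)<1\}$, the function
\[
\psi(x)=\tilde G^{-1}(\tilde F(x))-x
\]
is convex and satisfies $\sign\psi=-\sign K'$. It takes a negative value:
since $\tilde X+\psi(\tilde X)\sim\tilde G$, the variable $\psi(\tilde X)$ has
mean zero and is not almost surely zero.

By Rolle's theorem, which also holds on unbounded intervals, $K'$ has zeros
$a\in(l,0)$ and $b\in(0,r)$. Any zero of $K'$ in $(l,r)$ lies in $D$, by
(\ref{def-lr}), and is thus a zero of $\psi$. Now, a convex function which
vanishes at $a$ and $b$ and takes a negative value is negative on $(a,b)$ and
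positive outside $[a,b]$. Hence the continuous function $K'$ has no further
zero in $(l,r)$, and
\begin{equation} \label{signs}
K'<0\ \text{ on }(l,a),\qquad K'>0\ \text{ on }(a,b),\qquad
K'<0\ \text{ on }(b,r).
\end{equation}
This proves $F\le_\mu^\delta G$. For the second implication, take
$c=\delta_G/\delta_F$ and $d=\mu_G-c\mu_F$, so that
$F(x)-G(cx+d)=-K'((x-\mu_F)/\delta_F)$.

\smallskip\noindent
b) If $F\le_\mu^\delta G$, there are $a<0<b$ such that $K$ is non-increasing
on $(-\infty,a]$, non-decreasing on $[a,b]$ and non-increasing on $[b,\infty)$.
By (\ref{K}), $K\le0$ on $(-\infty,0]$ and $K\ge0$ on $[0,\infty)$. So
(\ref{def-S}) gives
\begin{equation} \label{diff}
\tilde S_Y(t)-\tilde S_X(t)=\frac{K(t)-K(-t)}{t}\ \ge\ 0
\end{equation}
for all $t>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-strict}]
By (\ref{K}) and (\ref{signs}), $K$ is negative on $(l,0)$, positive on
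$(0,r)$, and zero elsewhere. Thus a) follows from (\ref{diff}).

For b), let $\tau\in(0,1)\setminus\{1/2\}$. For a centered variable $Z$,
(\ref{def-g}) reads $g_{Z,\tau}(x)=(2\tau-1)\pi_Z(x)-(1-\tau)x$. Evaluation at
$0$ shows that $e_{\tilde X}(\tau)$ and $e_{\tilde Y}(\tau)$ have the sign of
$2\tau-1$. Moreover, $x=e_{\tilde X}(\tau)$ lies in $D\subset(l,r)$, since
otherwise exactly one of $E(\tilde X-x)_+$ and $E(\tilde X-x)_-$ would vanish.
Therefore
\[
g_{\tilde Y,\tau}(x)=g_{\tilde Y,\tau}(x)-g_{\tilde X,\tau}(x)
=(2\tau-1)K(x)>0,
\]
that is, $e_{\tilde X}(\tau)<e_{\tilde Y}(\tau)$. Expectiles commute with
increasing affine maps, so $\tilde s_{2,X}(\alpha)=(u-v)/(u+v)$ with the
positive numbers $u=e_{\tilde X}(1-\alpha)$ and $v=-e_{\tilde X}(\alpha)$.
Passing from $X$ to $Y$ strictly increases $u$ and strictly decreases $v$,
and hence strictly increases this ratio.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-clt}]
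Put $Z_i=X_i-\mu$, $\bar Z=\bar X-\mu$ and
\[
w(z)=(z+t)_+-(z-t)_+-t=\max\{-t,\min\{z,t\}\}.
\]
Then $tS_X(t)=-Ew(Z_1)$ and $tS_n(t)=-n^{-1}\sum_iw(Z_i-\bar Z)$. All
difference quotients of $w$ lie in $[0,1]$, and $w$ has slope
$\mathbf 1\{|z|<t\}$ away from its kinks $\pm t$. Hence, for all real $z$ and
$h$,
\[
\big|w(z-h)-w(z)+h\,\mathbf 1\{|z|<t\}\big|
\le|h|\,\mathbf 1\big\{\big||z|-t\big|\le|h|\big\}.
\]
Take $z=Z_i$ and $h=\bar Z$, and average over $i$. By the strong law of large
numbers, $\bar Z\to0$ and $n^{-1}\sum_i\mathbf 1\{|Z_i|<t\}\to p$ almost
surely. For each $\varepsilon>0$, the average of the indicators on the right
almost surely has upper limit at most $P(||Z_1|-t|\le\varepsilon)$. It
therefore tends to zero, as $P(|Z_1|=t)=0$. Since $\sqrt n\,\bar Z=O_p(1)$, we
get
\[
t\sqrt n\,(S_n(t)-S_X(t))
=\frac1{\sqrt n}\sum_{i=1}^n\big\{pZ_i-w(Z_i)+Ew(Z_1)\big\}+o_p(1).
\]
The summands are iid with mean zero and variance $t^2\sigma_t^2$, so the
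central limit theorem applies.
\end{proof}

\end{document}
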